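\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gt}{\widehat G_{\rm temp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sign}{sign}
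\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\AS}{AS}

\begin{document}

\title[Delocalized eta invariants without spectral assumptions]{Delocalized eta invariants on $G$-proper manifolds without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a semisimple element $g$ of a connected, linear real reductive group $G$. We prove that the delocalized eta invariant $\eta_g$ is well defined for every equivariant Dirac operator on an odd dimensional cocompact $G$-proper manifold, and for all its self-adjoint smoothing perturbations of $G$-compact support. Neither invertibility nor a spectral gap is needed. We prove an Atiyah-Patodi-Singer theorem in the same generality, in which the index is an integral of Fredholm indices over the tempered dual. It yields a delocalized signature formula with no condition on the Laplacian of the boundary. Finally, for non-elliptic $g$ we show that $\eta_g$ vanishes as soon as there is a spectral gap. In particular, the rho numbers of $G$-homotopy equivalences are zero for these elements.
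\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this article $G$ is a connected, linear real reductive group, $g\in G$ is semisimple and $\tau_g$ is the corresponding orbital integral. On a cocompact $G$-proper manifold $X$ without boundary, $\tau_g$ induces a trace $\tau^X_g$ on the algebra $\cL^c_G(X)$ of equivariant smoothing operators of $G$-compact support, and on suitable completions of it. A \emph{Dirac operator} will always be $G$-equivariant and defined by a unitary Clifford action and a Clifford connection. If $D$ is such an operator and $C\in\cL^c_G(X)$ is self-adjoint, the delocalized eta invariant of $A=D+C$ is
\begin{equation}\label{eq:eta}
\eta_g(A)=\frac1{\sqrt\pi}\int_0^\infty\tau^X_g(Ae^{-tA^2})\,\frac{dt}{\sqrt t}.
\end{equation}
The trace is not positive, so convergence at infinity is a real issue. For discrete groups, where the invariant is due to Lott \cite{Lott}, the integral can diverge \cite{PS}.

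Suppose now that $X$ bounds an even dimensional cocompact $G$-proper manifold $Y_0$, carrying a $\mathbb Z_2$-graded Dirac operator $D$ on a bundle $E$. All structures are of product type near $X$. Thus $D^+=\partial_u+B$ there, with $u$ the distance to $X$ and $B$ a Dirac operator on $X$. The best results available are due to Piazza, Posthuma, Song and Tang \cite[Sections 4, 5 and 7]{PPST2}. They build on \cite{PPST1} and on work of Hochs, Wang and Wang \cite{HWW1,HWW2}, and can be summarized as follows.

\begin{theorem}[\cite{PPST2}]\label{thm:known}
Let $C\in\cL^c_G(X)$ be self-adjoint. Assume either that $B+C$ is $L^2$-invertible, or that $C=0$ and $0$ is isolated in the $L^2$-spectrum of $B$. Then $\eta_g(B+C)$ converges, there is an index class $\Ind(D,C)$ in the $K$-theory of the Roe algebra, and
\[
\langle\tau_g,\Ind(D,C)\rangle=\int_{Y_0^g}c^g\AS_g(D)-\frac12\Big(\eta_g(B+C)+\tau^X_g(\Pi_{\ker(B+C)})\Big).
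\]
The convergence also holds when $X$ is not a boundary.
\end{theorem}

Here $\AS_g$ is the Atiyah-Segal integrand and $c^g$ is a cut-off function for the centralizer $Z_g$. Without a gap, convergence is known when the trace is positive, by the argument of Cheeger and Gromov \cite{CG}. It is also known for homogeneous operators on symmetric spaces, where the integrand can be computed explicitly \cite{MS,Bismut,Li}.

Our purpose is to remove the spectral hypotheses altogether.

\begin{theorem}\label{thm:eta}
Let $D$ be a Dirac operator on an odd dimensional cocompact $G$-proper manifold $X$ without boundary. Let $C\in\cL^c_G(X)$ be self-adjoint and put $A=D+C$. For every semisimple $g$ the integral \eqref{eq:eta} converges and the limit
\[
h_g(A)=\lim_{t\to\infty}\tau^X_g(e^{-tA^2})
\]
exists. Moreover there is $\alpha>0$, independent of $g$, such that as $t\to\infty$
\begin{equation}\label{eq:rate}
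\tau^X_g(e^{-tA^2})=h_g(A)+O(t^{-\alpha}),\qquad \tau^X_g(Ae^{-tA^2})=O(t^{-\frac12-\alpha}).
\end{equation}
\end{theorem}

The reason is that $\tau_g$ is locally a complex \emph{measure} $\mu_g$ on the tempered dual $\Gt$ (Theorem \ref{thm:inv}). For regular $g$ this belongs to the Fourier inversion theory of Herb \cite{Herb}, Arthur \cite{Arthur} and Bouaziz \cite{Bouaziz}. We deduce the form that we need, for all semisimple $g$, from Arthur's theorem and Harish-Chandra's limit formula.

The same measure provides an index, although the construction of the class $\Ind(D,C)$ breaks down without a gap. For $(\pi,H_\pi)\in\Gt$ let $D_\pi$ be the operator $D\otimes1$ on $G$-invariant sections of $E\otimes H_\pi$, and define $B_\pi$ and $C_\pi$ likewise. Let $\ind_\pi(D,C)$ be the index of $D^+_\pi$ with the Atiyah-Patodi-Singer boundary condition
\begin{equation}\label{eq:bc}
1_{[0,\infty)}(B_\pi+C_\pi)(s|_X)=0 .
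\end{equation}

\begin{theorem}\label{thm:aps}
Let $Y_0$, $D$ and $B$ be as above and let $C\in\cL^c_G(X)$ be any self-adjoint element. For every $\pi\in\Gt$ the boundary value problem \eqref{eq:bc} is Fredholm. Its index is a bounded Borel function of $\pi$, which vanishes when the infinitesimal character of $\pi$ is large. For every semisimple $g$,
\begin{equation}\label{eq:aps}
\int_{\Gt}\ind_\pi(D,C)\,d\mu_g(\pi)=\int_{Y_0^g}c^g\AS_g(D)-\frac12\Big(\eta_g(B+C)+h_g(B+C)\Big).
\end{equation}
\end{theorem}

Under the hypotheses of Theorem \ref{thm:known} we have $h_g=\tau_g^X(\Pi_{\ker})$. The two right hand sides then agree, and so the left hand side of \eqref{eq:aps} is the pairing $\langle\tau_g,\Ind(D,C)\rangle$. For $g=e$ we obtain the analogue of Ramachandran's $L^2$-index theorem \cite{Ram}, and for compact $G$ we recover Donnelly's theorem \cite{Don}. In general the index cannot be defined through $L^2$-kernels; see Remark \ref{rem:sl2}.

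We give two applications to the signature operator. In \cite[Section 6]{PPST2} a delocalized signature formula is proved when the Laplacian of the boundary is invertible in middle degree. Our version has no such condition. Let $\sign_\pi(Y_0)$ be the signature of the intersection form on the reduced $L^2$-cohomology of the cylindrical completion of $Y_0$, with coefficients in $\pi$.

\begin{theorem}\label{thm:sign}
Let $Y_0$ be oriented and let $B^{\rm sign}$ be the boundary operator of the signature operator. The number $\sigma_g(Y_0)=\int\sign_\pi(Y_0)\,d\mu_g(\pi)$ is well defined and independent of the metric, and
\[
\sigma_g(Y_0)=\int_{Y_0^g}c^g\AS_g(D^{\rm sign})-\frac12\,\eta_g(B^{\rm sign}).
\]
\end{theorem}

The second application concerns non-elliptic elements, that is, elements lying in no compact subgroup.

\begin{theorem}\label{thm:vanish}
In the situation of Theorem \ref{thm:eta}, let $g$ be non-elliptic. If $A$ is $L^2$-invertible, or if $0$ is isolated in its $L^2$-spectrum, then $\eta_g(A)=0$. In particular the rho number $\rho_g(\mathbf f)$ of \cite{PPST2} vanishes for every oriented $G$-homotopy equivalence $\mathbf f$.
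\end{theorem}

Hence for non-elliptic $g$ the invariant can be non-zero only in the gapless case, which Theorem \ref{thm:known} does not cover. It can indeed be non-zero there (Remark \ref{rem:line}).

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{sec:prelim} introduces the algebras of kernels and the measure $\mu_g$. Section \ref{sec:heat} states what we need about the heat kernel and other functions of $D+C$. The convergence of $\eta_g$ is proved in Section \ref{sec:eta} and the index theorem in Section \ref{sec:aps}. Section \ref{sec:sign} contains the proofs of Theorems \ref{thm:vanish} and \ref{thm:sign}, and Section \ref{sec:rate} that of \eqref{eq:rate}. Two technical proofs are postponed to Section \ref{sec:proofs}.

\section{Orbital integrals and tempered representations}\label{sec:prelim}

\subsection{The Schwartz algebra}
Let $K$ be a maximal compact subgroup and let $\|h\|$ be the distance from $hK$ to $K$ in $G/K$. Put $\Xi_N(h)=\Xi(h)(1+\|h\|)^{-N}$, where $\Xi$ is Harish-Chandra's spherical function. The Schwartz algebra $\cC(G)$ consists of the smooth functions whose two-sided invariant derivatives are $O(\Xi_N)$ for all $N$. We write
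\[
\tau_g(f)=\int_{G/Z_g}f(hgh^{-1})\,d(hZ_g),\qquad \Theta_\pi(f)=\Tr\pi(f).
\]
We use the following standard facts \cite{HC,Var,Laf}.
\begin{itemize}
\item[(H1)] One obtains the same Fr\'echet space $\cC(G)$ by requiring all two-sided derivatives, multiplied by any power of $1+\|h\|$, to be in $L^2(G)$. For $N$ large, $\Xi_N*\Xi_N=O(\Xi_N)$ and convolution with $\Xi_N$ is bounded on $L^2(G)$.
\item[(H2)] $\tau_g(\Xi_N)<\infty$ for $N$ large.
\item[(H3)] There is a continuous seminorm $p$ on $\cC(G)$ such that the trace norm of $\pi(f)$ is at most $p(f)$ for all $\pi\in\Gt$.
\end{itemize}

Let $\cZ$ be the centre of the enveloping algebra and $\chi_\pi$ the infinitesimal character of $\pi$. We let $\cZ$ act on $\cC(G)$ so that $\pi(zf)=\chi_\pi(z)\pi(f)$. A subset of $\Gt$ is \emph{bounded} if $\chi_\pi(z)$ is bounded on it for each $z\in\cZ$. Since $|\chi_\pi(z)\Theta_\pi(f)|\le p(zf)$,
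\begin{equation}\label{eq:RL}
\{\pi:|\Theta_\pi(f)|\ge\epsilon\}\ \text{ is bounded for all } f\in\cC(G),\ \epsilon>0 .
\end{equation}
We denote by $\cB$ the space of bounded Borel functions on $\Gt$ that vanish outside a bounded set.

\subsection{Orbital integrals as measures}
The next result is proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:inv}
There is a countable family of parabolic subgroups $Q_j=L_jN_j$ and irreducible tempered representations $\sigma_j$ of $L_j$ with the properties below. Here $\fa_j$ is the Lie algebra of the split centre of $L_j$, and $\pi_{j,\nu}=\Ind_{Q_j}^G(\sigma_j\otimes e^{i\nu})$ for $\nu\in\fa_j^*$.
\begin{enumerate}
\item The pairs $(j,\nu)$ such that $\pi_{j,\nu}$ has a constituent in a given bounded set form a relatively compact subset of $\coprod_j\fa_j^*$.
\item For every semisimple $g$ there are smooth functions $\varrho_{g,j}$ on $\fa_j^*$ such that
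\[
\tau_g(f)=\sum_j\int_{\fa_j^*}\varrho_{g,j}(\nu)\,\Theta_{\pi_{j,\nu}}(f)\,d\nu
\]
for all $f\in\cC(G)$ for which $\pi\mapsto\Theta_\pi(f)$ lies in $\cB$.
\end{enumerate}
\end{theorem}

Each $\pi_{j,\nu}$ is a sum of a bounded number of irreducible tempered representations. Extend $\varphi\in\cB$ additively to such sums, and set
\begin{equation}\label{eq:mu}
\int\varphi\,d\mu_g=\sum_j\int_{\fa_j^*}\varrho_{g,j}(\nu)\,\varphi(\pi_{j,\nu})\,d\nu .
\end{equation}
This defines a complex measure $\mu_g$ of finite variation on each bounded Borel set. It depends only on $G$ and $g$.

Let $\cI$ be the space of functions $\pi\mapsto\Theta_\pi(f)+\varphi(\pi)$, with $f\in\cC(G)$ and $\varphi\in\cB$. By Theorem \ref{thm:inv}(2) the formula
\begin{equation}\label{eq:Ig}
I_g\big(\Theta_\bullet(f)+\varphi\big)=\tau_g(f)+\int\varphi\,d\mu_g
\end{equation}
gives a \emph{well defined} linear functional on $\cI$. By \eqref{eq:RL} and (H3),
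\begin{equation}\label{eq:integer}
\text{every integer valued function in $\cI$ belongs to $\cB$.}
\end{equation}

\subsection{Algebras of kernels}
Let $X$ be a cocompact $G$-proper Riemannian manifold without boundary, with an equivariant Hermitian bundle $E$ and a compactly supported cut-off function $c$. By \cite{Abels}, $X=G\times_KS$ with $S$ compact. For $x\in hS$ and $y\in h'S$ put $|x,y|=\|h^{-1}h'\|$ and $\Xi_N(x,y)=\Xi_N(h^{-1}h')$.

Let $\cA(X)$ be the Fr\'echet algebra of operators $T$ with a smooth kernel $\kappa$ all of whose covariant derivatives are $O(\Xi_N)$ for all $N$. Its $G$-invariant part is
\begin{equation}\label{eq:slice}
\cC_G(X)\cong\big(\cC(G)\,\widehat\otimes\,\Psi^{-\infty}(S,E)\big)^{K\times K}.
\end{equation}
It contains $\cL^c_G(X)$ and is contained in the Lafforgue algebras used in \cite{PPST2}. For $T\in\cC_G(X)$ the function
\[
f_T(h)=\int_Xc(y)\tr\big(h\kappa(h^{-1}y,y)\big)\,dy
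\]
lies in $\cC(G)$, and by definition $\tau^X_g(T)=\tau_g(f_T)$. Inserting $1=\int_{Z_g}c^g(zy)\,dz$ and unfolding gives
\begin{equation}\label{eq:unfold}
\tau^X_g(T)=\int_Xc^g(y)\tr\big(g\kappa(g^{-1}y,y)\big)\,dy .
\end{equation}
The same unfolding and (H2) show that $\int c^g(y)\Xi_N(g^{-1}y,y)\,dy<\infty$ for $N$ large. Thus \eqref{eq:unfold} is a continuous functional on all of $\cA(X)$.

\subsection{Coefficients in a representation}
For $\pi\in\Gt$ let $\cH_\pi(X)$ be the Hilbert space of $G$-invariant sections $s$ of $E\otimes H_\pi$, with $\|s\|^2=\int c|s|^2$. This norm does not depend on $c$. Restriction to the slice identifies $\cH_\pi(X)$ with $(L^2(S,E)\otimes H_\pi)^K$, for a suitable density on $S$.

An element $T\in\cC_G(X)$ acts on $\cH_\pi(X)$ by the operator $T_\pi$ obtained by applying $\pi$ to the first factor in \eqref{eq:slice}. This is a non-degenerate $*$-representation, and $T_\pi$ is of trace class by (H3). Embed $\cH_\pi(X)$ in $L^2(X,E)\otimes H_\pi$ by $s\mapsto\sqrt c\,s$. Then $T_\pi$ has the kernel $\sqrt{c(x)c(y)}\int_G\kappa(x,hy)h\otimes\pi(h)\,dh$. Integration over the diagonal gives
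\begin{equation}\label{eq:trace}
\Tr T_\pi=\Theta_\pi(f_T),\qquad\text{and hence}\qquad I_g(\Tr T_\bullet)=\tau^X_g(T).
\end{equation}

\section{The heat kernel}\label{sec:heat}

Let $D$ be a Dirac operator on $X$, let $C=C^*\in\cL^c_G(X)$ and put $A=D+C$. We write $A_\pi=D\otimes1+C_\pi$, and $\cS$ for the Schwartz space of $\R$.

\subsection{Functional calculus}
The following proposition is also proved in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:calc}
\begin{enumerate}
\item The map $F\mapsto F(A)$ is continuous from $\cS$ to $\cC_G(X)$.
\item If $F'\in\cS$, then $F(A)-F(D)\in\cC_G(X)$. Each of its seminorms is at most a constant times $\int(1+|s|)^N|\widehat{F'}(s)|\,ds$, for some $N$.
\item $A_\pi$ is self-adjoint on the invariant sections that are locally in $H^1$. We have $F(A)_\pi=F(A_\pi)$ in {\rm(1)}, and $(F(A)-F(D))_\pi=F(A_\pi)-F(D_\pi)$ in {\rm(2)}.
\end{enumerate}
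\end{proposition}

In particular $A_\pi$ has discrete spectrum. If $F'(\lambda)=\phi(\sqrt t\lambda)$ for a fixed $\phi\in\cS$, the integral in (2) is bounded for $t\le1$. Put $\operatorname{erf}_t(\lambda)=\frac2{\sqrt\pi}\int_0^{\sqrt t\lambda}e^{-x^2}dx$. It follows that in $\cC_G(X)$, as $t\downarrow0$,
\begin{equation}\label{eq:pert}
\begin{gathered}
Ae^{-tA^2}-De^{-tD^2}=O(1),\qquad e^{-tA^2}-e^{-tD^2}=O(\sqrt t),\\
\operatorname{erf}_t(A)-\operatorname{erf}_t(D)=O(\sqrt t).
\end{gathered}
\end{equation}

\subsection{Small time behaviour}
Fix $\delta>0$. Multiply the Fourier transform of $e^{-t\lambda^2/2}$ by a fixed even bump function, supported in $[-\delta/2,\delta/2]$ and equal to $1$ near $0$. Let $\phi_t$ be the square of the inverse Fourier transform of the result. Then $\phi_t\in\cS$ is even and non-negative, and
\begin{equation}\label{eq:phi}
\supp\widehat\phi_t\subset[-\delta,\delta],\qquad \phi_t-e^{-t\lambda^2}=O(t^\infty)\ \text{ in $\cS$ as } t\downarrow0 .
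\end{equation}

We shall use the following known facts from local index theory.

\begin{proposition}[\cite{PPST1}]\label{prop:local}
\begin{enumerate}
\item If $\dim X$ is odd, then $\int_0^1\tau^X_g(De^{-tD^2})\,dt/\sqrt t$ converges.
\item If $\dim X$ is even, $\gamma$ is the grading and $\psi$ is a smooth $G$-invariant function, then $\lim_{t\downarrow0}\tau^X_g(\gamma\psi e^{-tD^2})=\int_{X^g}c^g\psi\AS_g(D)$.
\end{enumerate}
\end{proposition}

These statements are local, so they involve neither the spectrum of $D$ nor the convention of \cite{PPST1} that $\dim G/K$ is even. Indeed, by \eqref{eq:phi} we may replace the Gaussian by $\phi_t$. The integrand of \eqref{eq:unfold} is then supported where $d(y,gy)\le\delta$. This set is compact modulo $Z_g$, because the conjugacy class of $g$ is closed. What remains are the computations near the fixed point set of \cite{BF,Zhang} for (1), and of \cite[Chapter 6]{BGV} for (2).

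\section{Delocalized eta invariants without a spectral gap}\label{sec:eta}

Choose $F\in C_c^\infty(\R)$ with $F\ge1_{[-R,R]}$. Then
\[
\rank1_{[-R,R]}(A_\pi)\le\Tr F(A_\pi)=\Theta_\pi(f_{F(A)}).
\]
By (H3) and \eqref{eq:RL}, this rank is bounded and vanishes outside a bounded set. A monotone class argument now shows that $\pi\mapsto\Tr F(A_\pi)$ is in $\cB$ for every bounded Borel function $F$ of compact support. Therefore
\begin{equation}\label{eq:m}
m_{g,A}(J)=\int\rank1_J(A_\pi)\,d\mu_g(\pi)
\end{equation}
defines a complex measure on $\R$, of finite variation on bounded sets.

Fix $\beta\in C_c^\infty(\R)$ with $\beta=1$ on $[-1,1]$. Let $F$ be a bounded Borel function with $(1-\beta)F\in\cS$. Then $\Tr F(A_\bullet)\in\cI$, and we set
\begin{equation}\label{eq:pair}
\langle m_{g,A},F\rangle:=I_g\big(\Tr F(A_\bullet)\big)=\int_\R\beta F\,dm_{g,A}+\tau^X_g\big(((1-\beta)F)(A)\big).
\end{equation}
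By \eqref{eq:trace} this equals $\tau^X_g(F(A))$ when $F\in\cS$.

We also need the function $e_t=2\cdot1_{[0,\infty)}-1-\operatorname{erf}_t$. It satisfies $e_t(0)=1$ and
\[
e_t(\lambda)=\frac1{\sqrt\pi}\int_t^\infty\lambda e^{-s\lambda^2}\frac{ds}{\sqrt s}\qquad(\lambda\ne0).
\]

\begin{proposition}\label{prop:conv}
Let $\dim X$ be odd. The integral \eqref{eq:eta} converges, the limit $h_g(A)$ exists, and
\[
h_g(A)=\int\dim\ker A_\pi\,d\mu_g(\pi),\qquad \eta_g(A)+h_g(A)=\lim_{t\downarrow0}\,\langle m_{g,A},e_t\rangle .
\]
\end{proposition}

\begin{proof}
Convergence at $t=0$ follows from Proposition \ref{prop:local}(1) and \eqref{eq:pert}.

For large $t$, apply \eqref{eq:pair} to $F=e^{-t\lambda^2}$ and $F=\lambda e^{-t\lambda^2}$. In both cases $(1-\beta)F=O(e^{-t/2})$ in $\cS$, so the second term is $O(e^{-t/2})$ by Proposition \ref{prop:calc}(1). For $F=e^{-t\lambda^2}$ the first term tends to $m_{g,A}(\{0\})$ by dominated convergence. This is the formula for $h_g(A)$. For $F=\lambda e^{-t\lambda^2}$ we have
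\[
\frac1{\sqrt\pi}\int_0^\infty\!\!\int_\R|\beta(\lambda)\lambda|\,e^{-t\lambda^2}\,d|m_{g,A}|(\lambda)\,\frac{dt}{\sqrt t}\le\int_\R|\beta|\,d|m_{g,A}|<\infty .
\]
So \eqref{eq:eta} converges absolutely at infinity. By Fubini's theorem in the first term of \eqref{eq:pair} and continuity in the second,
\[
\langle m_{g,A},e_t\rangle=m_{g,A}(\{0\})+\frac1{\sqrt\pi}\int_t^\infty\tau^X_g(Ae^{-sA^2})\frac{ds}{\sqrt s}.\qedhere
\]
\end{proof}

This proves Theorem \ref{thm:eta}, except for the estimate \eqref{eq:rate}. If $0$ is isolated in the spectrum of $A$ or lies outside it, then $e^{-tA^2}\to\Pi_{\ker A}$ in $\cC_G(X)$. In that case $h_g(A)=\tau^X_g(\Pi_{\ker A})$.

\section{The delocalized index theorem for an arbitrary boundary operator}\label{sec:aps}

In this section we prove Theorem \ref{thm:aps}. We first prove an exact index formula for each $\pi$, by the method of \cite{APS} combined with finite propagation speed. We then apply $I_g$ to it.

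Rescaling the metric, and $C$ with it, changes no term of \eqref{eq:aps}. So we may assume that the product collar is $[0,5]\times X$. Let $\widetilde D$ be the Dirac operator on the double $\widetilde Y$ of $Y_0$. Choose smooth invariant functions on $Y_0$ with $\psi_0^2+\psi_1^2=1$, where $\psi_0$ is a function of $u$, equal to $1$ for $u\le2$ and supported in $u\le3$. We regard $\psi_1$ also as a function on $\widetilde Y$.

\subsection{The boundary value problem}
Fix $\pi$. Put $\mathcal K=\cH_\pi(X)$, formed with the bundle $E^+|_X$, and $P=1_{[0,\infty)}(B_\pi)$. On $L^2(\R_+,\mathcal K\oplus\mathcal K)$ let $\DD^0$ be the orthogonal sum, over an eigenbasis of $B_\pi$, of the self-adjoint operators
\[
\DD^0_\lambda=\begin{pmatrix}0&-\partial_u+\lambda\\ \partial_u+\lambda&0\end{pmatrix},\qquad s^+(0)=0\ \text{ if }\lambda\ge0,\quad s^-(0)=0\ \text{ if }\lambda<0 .
\]
We have
\[
\|(\pm\partial_u+\lambda)s^\pm\|^2=\|\partial_us^\pm\|^2+\lambda^2\|s^\pm\|^2\mp\lambda|s^\pm(0)|^2 .
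\]
Under the boundary condition, the last term lies between $0$ and the sum of the other two. Hence the domain of $\DD^0$ consists of the $H^1$-sections with $Ps^+(0)=0$ and $(1-P)s^-(0)=0$.

Let $\DD$ be the operator $D_\pi$ on the invariant $H^1$-sections over $Y_0$ that satisfy the same boundary condition. It is symmetric. If $s$ is in the domain of $\DD^*$, then $\psi_0^2s$ is in that of $(\DD^0)^*=\DD^0$, and $\psi_1^2s$ is in that of $\widetilde D_\pi^*=\widetilde D_\pi$. So $\DD$ is self-adjoint.

Functions of $u$ preserve the domains of $\DD$, $\DD^0$ and $\widetilde D_\pi$, and their commutators with these operators are given by the derivative in $u$. The usual energy estimate therefore shows that the three wave groups propagate with speed at most $1$ in $u$. By uniqueness for the wave equation, if $\phi\in\cS$ and $\supp\widehat\phi\subset[-1,1]$, then
\begin{equation}\label{eq:glue}
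\phi(\DD)\psi_0=\phi(\DD^0)\psi_0,\qquad\phi(\DD)\psi_1=\phi(\widetilde D_\pi)\psi_1 .
\end{equation}

For even $\phi\in\cS$ define $e_\phi(0)=\phi(0)$ and
\[
e_\phi(\lambda)=\frac2\pi\int_0^\infty\phi\big(\sqrt{\xi^2+\lambda^2}\big)\frac{\lambda\,d\xi}{\xi^2+\lambda^2}\qquad(\lambda\neq0).
\]
Then $|e_\phi|\le\sup|\phi|$, and $\phi\mapsto(1-\beta)e_\phi$ is continuous with values in $\cS$. For $\phi=e^{-t\lambda^2}$ we have $e_\phi=e_t$: write $e^{-tx}/x=\int_t^\infty e^{-sx}ds$ with $x=\xi^2+\lambda^2$, and integrate in $\xi$.

\begin{lemma}\label{lem:exact}
Let $\phi\in\cS$ be even and non-negative, with $\phi(0)>0$ and $\supp\widehat\phi\subset[-1,1]$. Then $\DD$ is Fredholm and
\begin{equation}\label{eq:exact}
\phi(0)\ind_\pi(D,0)=\Str\big(\psi_1\phi(\widetilde D_\pi)\psi_1\big)-\tfrac12\Tr e_\phi(B_\pi).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the operator $(\DD^0_\lambda)^2$ is $-\partial_u^2+\lambda^2$, with the Dirichlet condition on $s^+$ and the condition $\partial_us(0)=\lambda s(0)$ on $s^-$. It has no bound states. Its normalized generalized eigenfunctions are
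\[
\sqrt{2/\pi}\,\sin\xi u\qquad\text{and}\qquad\sqrt{2/\pi}\;\frac{\xi\cos\xi u+\lambda\sin\xi u}{\sqrt{\xi^2+\lambda^2}},\qquad\xi>0 .
\]
For $\lambda<0$ the same holds with $|\lambda|$ in place of $\lambda$ and with $s^\pm$ interchanged.

These functions are uniformly bounded. Hence the trace of $\psi_0\phi(\DD_\lambda^0)\psi_0$ is at most a constant times $\int\phi(\sqrt{\xi^2+\lambda^2})\,d\xi$. This is a Schwartz function of $\lambda$, so it is summable over the spectrum of $B_\pi$. Since $\phi(\DD)\ge0$, we get from \eqref{eq:glue} that
\[
\Tr\phi(\DD)=\Tr\psi_0\phi(\DD^0)\psi_0+\Tr\psi_1\phi(\widetilde D_\pi)\psi_1<\infty .
\]
As $\phi(0)>0$, the operator $\DD$ is Fredholm. The same decomposition holds for supertraces, and $\Str\phi(\DD)=\phi(0)\ind_\pi(D,0)$ by the McKean-Singer argument.

It remains to show that $\Str\psi_0\phi(\DD^0_\lambda)\psi_0=-\frac12e_\phi(\lambda)$. By the interchange above it suffices to treat $\lambda\ge0$. The pointwise supertrace of $\phi(\DD^0_\lambda)$ is
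\[
k(u)=-\frac2\pi\int_0^\infty\phi\big(\sqrt{\xi^2+\lambda^2}\big)\,\frac{\xi^2\cos2\xi u+\xi\lambda\sin2\xi u}{\xi^2+\lambda^2}\,d\xi .
\]
For $u>1$, finite propagation speed shows that $k(u)$ is the same as on the whole line, where it is $0$. Thus for every $U\ge1$
\[
\int_0^\infty\psi_0^2k=\int_0^Uk=-\frac1\pi\int_0^\infty\phi\big(\sqrt{\xi^2+\lambda^2}\big)\,\frac{\xi\sin2\xi U+\lambda(1-\cos2\xi U)}{\xi^2+\lambda^2}\,d\xi .
\]
Let $U\to\infty$. The limit is $-\frac12e_\phi(\lambda)$, by the Riemann-Lebesgue lemma if $\lambda>0$ and by the Dirichlet integral if $\lambda=0$.
\end{proof}

\subsection{The index formula for $C=0$}
Take $\phi=\phi_t$ as in \eqref{eq:phi}, with $\delta=1$. The right hand side of \eqref{eq:exact} belongs to $\cI$. So $\ind_\bullet(D,0)\in\cB$, by \eqref{eq:integer}. Applying $I_g$ gives
\[
\phi_t(0)\int\ind_\pi(D,0)\,d\mu_g=\tau_g^{\widetilde Y}\big(\gamma\psi_1^2\phi_t(\widetilde D)\big)-\tfrac12\langle m_{g,B},e_{\phi_t}\rangle .
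\]
By \eqref{eq:phi}, \eqref{eq:pair} and Proposition \ref{prop:calc}(1), replacing $\phi_t$ by $e^{-t\lambda^2}$ changes each term by $O(t^\infty)$.

Now let $t\downarrow0$. By Proposition \ref{prop:local}(2), the first term on the right tends to $\int c^g\psi_1^2\AS_g(D)$. This is $\int_{Y_0^g}c^g\AS_g(D)$, since the top degree part of $\AS_g(D)$ vanishes on the collar. By Proposition \ref{prop:conv}, the second term tends to $-\frac12(\eta_g(B)+h_g(B))$. This proves \eqref{eq:aps} for $C=0$.

\subsection{Smoothing perturbations}
Put $A=B+C$ and $P'=1_{[0,\infty)}(A_\pi)$. By the definition of $e_t$ and Proposition \ref{prop:calc},
\begin{equation}\label{eq:PP}
2(P'-P)=e_t(A_\pi)-e_t(B_\pi)+\big(\operatorname{erf}_t(A)-\operatorname{erf}_t(B)\big)_\pi .
\end{equation}
The powers $A^k$ and $B^k$ differ by an element of $\cL^c_G(X)$. So each term on the right stays of trace class when multiplied on both sides by powers of $B_\pi$. Hence $P'-P$ is of trace class on the domain $\mathcal K^{1/2}$ of $|B_\pi|^{1/2}$, with the same trace as on $\mathcal K$.

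The restriction map $r\colon H^1\to\mathcal K^{1/2}$ is bounded and onto. Therefore the boundary value problem defined by $P$ is equivalent, as regards Fredholmness and index, to the operator
\[
(D_\pi^+,Pr)\colon H^1\to L^2\oplus P\mathcal K^{1/2},
\]
and likewise for $P'$. The operator $(D^+_\pi,P'r)$ is a compact perturbation of $(D_\pi^+,P'Pr)$. Moreover $P'\colon P\mathcal K^{1/2}\to P'\mathcal K^{1/2}$ is Fredholm with parametrix $P$, and its index is
\[
\Tr(P-PP'P)-\Tr(P'-P'PP')=\Tr(P-P').
\]
Thus the problem \eqref{eq:bc} is Fredholm, and
\begin{equation}\label{eq:rel}
\ind_\pi(D,C)=\ind_\pi(D,0)-\Tr(P'-P).
\end{equation}

By \eqref{eq:PP}, the integer $\Tr(P'-P)$ is a function of $\pi$ in $\cI$, hence in $\cB$. Take the trace of \eqref{eq:PP}, apply $I_g$ and let $t\downarrow0$. By \eqref{eq:pert} and Proposition \ref{prop:conv},
\[
2\int\Tr(P'-P)\,d\mu_g=\big(\eta_g(A)+h_g(A)\big)-\big(\eta_g(B)+h_g(B)\big).
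\]
Together with \eqref{eq:rel} and the case $C=0$, this proves Theorem \ref{thm:aps}.\qed

\begin{remark}\label{rem:sl2}
One cannot replace the left hand side of \eqref{eq:aps} by the supertrace of the projection onto the $L^2$-kernel, even if the boundary is empty. Let $G=SL(2,\R)$ and let $D$ be the spin Dirac operator of the hyperbolic plane. Its $L^2$-kernel is zero, but a non-central rotation $g$ has one fixed point, with a non-zero contribution. The index is carried by the limits of discrete series, which have Plancherel measure zero; compare \cite{HW}.
\end{remark}

\section{Secondary invariants of the signature operator}\label{sec:sign}

\subsection{Non-elliptic elements}
The idea here is that for non-elliptic $g$ the trace $\tau^X_g$ is unchanged by composition with a certain derivation. This is in the spirit of the abstract Selberg principle \cite{BB}, and of the vanishing of $\tau_g$ on $K$-theory \cite{HW}.

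Let $g$ be non-elliptic. After conjugation, $g=k\exp v$, where $v$ is a non-zero element of the noncompact part of the Cartan decomposition, $k\in K$, and $Z_g$ centralizes $v$. Choose an Iwasawa decomposition with $v$ in the closed positive chamber. Let $b_0(naK)=\langle v,\log a\rangle$ be the corresponding Busemann function on $G/K$.

The parabolic subgroup $Q$ defined by $v$ contains $Z_g$ and changes $b_0$ by constants. For $g$ the constant is $|v|^2$. Let $b$ be the pull-back of $-b_0/|v|^2$ to $X$. Then
\[
b(g^{-1}y)-b(y)=1 .
\]
The form $db$ is $Q$-invariant. Since $Q$ acts cocompactly on $X$, it is bounded with all its derivatives.

Let $\cA_g$ be the algebra of $Z_g$-invariant elements of $\cA(X)$, and let $\tau$ be the functional \eqref{eq:unfold} on it. The algebra $\cA_g$ is stable under $T\mapsto[b,T]$, and under multiplication by $A$ and by $V:=[b,A]$. The kernel of $[b,T]$ is $(b(x)-b(y))\kappa(x,y)$, so
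\begin{equation}\label{eq:der}
\tau([b,T])=\tau(T).
\end{equation}

Furthermore $\tau$ is a trace. Indeed,
\[
\tau(T_1T_2)=\iint c^g(y)\tr\big(g\kappa_1(g^{-1}y,x)\kappa_2(x,y)\big)\,dx\,dy
\]
converges absolutely by (H1) and (H2). The factor after $c^g(y)$ is invariant under the diagonal action of the unimodular group $Z_g$, so we may replace $c^g(y)$ by $c^g(g^{-1}x)$. Substituting $x\mapsto gx$ and using $g\kappa_1(g^{-1}y,gx)=\kappa_1(y,g^2x)g$, or equivalently the $g$-invariance of both kernels, we obtain $\tau(T_2T_1)$. Consequently $A$ and $V$ may also be moved cyclically in any product with at least two factors from $\cA_g$.

\begin{proposition}\label{prop:nonell}
If $g$ is non-elliptic, then with no assumption on the spectrum of $A$,
\[
\eta_g(A)=\frac2{\sqrt\pi}\lim_{t\to\infty}\sqrt t\;\tau\big([b,A]e^{-tA^2}\big).
\]
\end{proposition}

\begin{proof}
Write $E_s=e^{-sA^2}$. Fix $t$ and set $a(s)=\tau(AE_{t-s}[b,E_s])$ for $0<s<t$. The Leibniz rule gives $a(s+s')=a(s)+a(s')$, and
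\[
a'(s)=-\tau\big(AE_{t-s}[b,A^2]E_s\big)=-2\tau(VA^2E_t).
\]
Hence $a(s)=-2s\,\tau(VA^2E_t)$. By \eqref{eq:der} and the Leibniz rule again,
\[
\tau(AE_t)=\tau([b,AE_t])=\tau(VE_t)+2a(t/2)=\tau\big(V(1-2tA^2)E_t\big).
\]
In other words,
\[
t^{-1/2}\tau(AE_t)=\frac d{dt}\Big(2\sqrt t\,\tau(VE_t)\Big).
\]

It remains to see that $\tau(VE_t)$ is bounded as $t\downarrow0$. The displacement $d(y,gy)$ has a positive lower bound; choose $\delta$ in \eqref{eq:phi} smaller than it. By \eqref{eq:pert} and \eqref{eq:phi}, $E_t-\phi_t(D)\to0$ in $\cC_G(X)$. We have $\tau([b,D]\phi_t(D))=0$, because $\phi_t(D)$ has propagation at most $\delta$. Finally, $\phi_t(D)$ is uniformly bounded on every Sobolev space. So the kernels of $[b,C]\phi_t(D)$ are uniformly bounded, and they have uniformly bounded propagation. Hence $\tau([b,C]\phi_t(D))$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
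Let $\Pi$ be the projection onto $\ker A$, possibly zero. By the hypothesis and Proposition \ref{prop:calc}(1), $\Pi\in\cC_G(X)$ and $e^{-tA^2}-\Pi$ tends to $0$ exponentially in $\cC_G(X)$. Since $A\Pi=\Pi A=0$, we have $\tau(V\Pi)=\tau(\Pi[b,A]\Pi)=0$. The limit in Proposition \ref{prop:nonell} is therefore $0$.

By definition \cite[Section 6]{PPST2}, $\rho_g(\mathbf f)=\eta_g(D^{\rm sign}+B_{\mathbf f})$, where $B_{\mathbf f}\in\cL^c_G$ makes the operator $L^2$-invertible. So $\rho_g(\mathbf f)=0$.
\end{proof}

The metric independence and bordism invariance of $\rho_g(\mathbf f)$ are established in \cite{PPST2} for non-elliptic $g$, and the question of geometric applications is raised there. Theorem \ref{thm:vanish} shows that for these elements $\rho_g$ cannot distinguish two homotopy equivalences. The same holds for the numbers $\eta_g(D)$ attached to invariant metrics of positive scalar curvature.

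\begin{remark}\label{rem:line}
Let $G=X=\R$, $D=-i\,d/dx$ and $g\ne0$. Here $b(x)=-x/g$ and $[b,D]=-i/g$. Also $\tau(e^{-tD^2})=(4\pi t)^{-1/2}e^{-g^2/4t}$. Proposition \ref{prop:nonell} gives $\eta_g(D)=1/(\pi ig)$. So the gap is necessary in Theorem \ref{thm:vanish}, and the decay in \eqref{eq:rate} is not exponential in general.
\end{remark}

\subsection{The signature formula}
Let $Y_0$ be oriented of dimension $2n$, and let $Y=Y_0\cup(-\infty,0]\times X$. Let $D=d+d^*$, graded by the Hodge involution $\gamma$. Consider the invariant $H_\pi$-valued forms on $Y$, with norm $\int c|\omega|^2$. Stokes' formula holds for the integral $\int c\,(\cdot)$ of invariant forms. As $Y$ is complete, reduced $L^2$-cohomology is represented by the $L^2$-solutions of $D_\pi\omega=0$.

In degree $n$ the Hermitian form $\langle\gamma\omega,\omega'\rangle$ equals $\int_Yc\,\langle\omega\wedge\omega'\rangle$, up to a universal power of $i$. It descends to reduced cohomology, and $\sign_\pi(Y_0)$ is by definition its signature.

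\begin{proof}[Proof of Theorem \ref{thm:sign}]
Two invariant metrics of product type on $Y_0$ give equivariantly quasi-isometric manifolds $Y$. They therefore give the same reduced cohomology and the same form. So $\sign_\pi$ is independent of the metric.

Put $n_\pi=\dim\ker B^{\rm sign}_\pi$. By Theorem \ref{thm:aps} and Proposition \ref{prop:conv}, it suffices to prove that
\begin{equation}\label{eq:signpi}
\sign_\pi(Y_0)=\ind_\pi(D,0)+\tfrac12n_\pi .
\end{equation}
We adapt the argument of \cite[Sections 3 and 4]{APS}. Let $\mathcal N$ be the space of invariant harmonic $H_\pi$-valued forms on $X$; its dimension is $n_\pi$. Expansion in eigenvectors on the cylinder shows that a bounded solution of $D_\pi\omega=0$ converges exponentially to a limit $\omega_1+du\wedge\omega_2$, with $\omega_1,\omega_2\in\mathcal N$. Let $L=L^+\oplus L^-$ be the space of these limits, graded by $\gamma$.

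The same expansion identifies the kernel of the problem \eqref{eq:bc} with the $L^2$-solutions in $E^+$, and its cokernel with the bounded solutions in $E^-$. If $P$ is replaced by $1_{(0,\infty)}(B_\pi)$, then ``$L^2$'' and ``bounded'' are exchanged, and the index increases by $n_\pi$. The $L^2$-harmonic forms of degree different from $n$ cancel in the graded count. Hence
\[
\ind_\pi(D,0)=\sign_\pi-\dim L^-,\qquad\ind_\pi(D,0)+n_\pi=\sign_\pi+\dim L^+ .
\]
In particular $\dim L=n_\pi$, and we must show that $\dim L^+=\dim L^-$.

For a bounded solution, $d\omega=-d^*\omega$ decays exponentially. Integration by parts gives $\|d\omega\|^2=-\langle d\omega,d^*\omega\rangle=0$. For two bounded solutions, Green's formula then gives
\[
0=\langle d\omega,\omega'\rangle-\langle\omega,d^*\omega'\rangle=\pm\langle\omega_1,\omega_2'\rangle .
\]
So the two projections $L_1,L_2\subset\mathcal N$ of $L$ are orthogonal. Since $\dim L=\dim\mathcal N$, this forces $L=L_1\oplus du\wedge L_2$. Thus $L$ is preserved by the involution that is $+1$ on tangential forms and $-1$ on normal forms. This involution anticommutes with $\gamma$, so it exchanges $L^+$ and $L^-$. This proves \eqref{eq:signpi}.
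\end{proof}

\section{Further results: the rate of convergence}\label{sec:rate}

We now complete the proof of Theorem \ref{thm:eta}. The use of analyticity is modelled on the case of abelian coverings \cite{Lott2}.

\begin{proposition}\label{prop:rate}
There is $\alpha>0$, independent of $g$, such that
\[
|m_{g,A}|\big([-\epsilon,\epsilon]\setminus\{0\}\big)=O(\epsilon^{2\alpha})\qquad\text{as }\epsilon\downarrow0 .
\]
Moreover $h_g(A)$ is the finite sum $\sum_{\fa_j=0}\varrho_{g,j}\dim\ker A_{\pi_{j,0}}$.
\end{proposition}

\begin{proof}
Write $A_{j,\nu}$ for $A_{\pi_{j,\nu}}$. By Section \ref{sec:eta} and Theorem \ref{thm:inv}(1), only finitely many $j$ and a compact set of $\nu$ give eigenvalues in $[-1,1]$, and the number of these eigenvalues is bounded. The indices with $\fa_j=0$ contribute finitely many atoms to $m_{g,A}$ on $[-1,1]$. By \eqref{eq:mu} and compactness, it suffices to prove the following. If $\fa_j\ne0$, each $\nu_0$ has a neighbourhood in which the set of $\nu$ such that $A_{j,\nu}$ has spectrum in $[-\epsilon,\epsilon]$ has volume $O(\epsilon^{2\alpha})$, for some $\alpha>0$.

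In the compact picture, the Hilbert space of $\pi_{j,\nu}$ and the action of $K$ do not depend on $\nu$. Hence neither does $(L^2(S,E)\otimes H_\pi)^K$. On this space $D_\pi=D'\otimes1+\sum_ia_i\otimes\pi(v_i)$, where $D'$ is a differential operator on $S$, the $a_i$ are bundle endomorphisms and the $v_i$ lie in the Lie algebra of $G$. The operator $\pi_{j,\nu}(v_i)-\pi_{j,0}(v_i)$ is bounded and linear in $\nu$. Also $C_{\pi_{j,\nu}}$ is entire in $\nu$, because $C$ has $G$-compact support. So $A_{j,\nu}$ is an analytic family of bounded perturbations of an operator with compact resolvent.

Choose a circle of radius less than $1$ about $0$ that neither meets nor encloses a non-zero eigenvalue of $A_{j,\nu_0}$. For $\nu$ in a small ball about $\nu_0$, let $q(\nu)$ be the product of the eigenvalues of $A_{j,\nu}$ inside the circle. The Riesz projection is analytic, so $q$ is analytic.

It follows that the interior of $\{\nu:\ker A_{j,\nu}\ne0\}$ is closed. It is also bounded, and $\fa_j^*$ is connected and unbounded, so it is empty. Hence $q\not\equiv0$. By the Weierstrass preparation theorem, $\{|q|\le\epsilon\}$ has volume $O(\epsilon^{2\alpha})$ near $\nu_0$, for some $\alpha>0$. For small $\epsilon$, an eigenvalue in $[-\epsilon,\epsilon]$ forces $|q(\nu)|\le\epsilon$.
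\end{proof}

Inserting this bound in the first term of \eqref{eq:pair}, for $F=e^{-t\lambda^2}$ and $F=\lambda e^{-t\lambda^2}$, gives \eqref{eq:rate}.

\section{Fourier inversion and functional calculus: proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:inv}}
\emph{Reduction to algebraic groups.} Let $\mathbf G$ be the product of the simply connected real algebraic group with Lie algebra $[\mathfrak g,\mathfrak g]$ and of suitably many copies of $U(1)$ and $GL_1$. As $G$ is connected and linear, $G=\mathbf G(\R)/\Gamma$ for a finite central subgroup $\Gamma$.

If $\tilde g$ lifts $g$, the image of $Z_{\tilde g}$ has finite index in $Z_g$. So $\tau_g(f)$ is a constant times the orbital integral at $\tilde g$ of the pull-back of $f$. The character of an irreducible representation on which $\Gamma$ acts non-trivially vanishes on that pull-back. Finally, $\Gamma$ acts on $\pi_{j,\nu}$ by a character independent of $\nu$. It therefore suffices to treat $\mathbf G(\R)$.

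\emph{The two results that we quote.} Let $\ft$ be a fundamental Cartan subalgebra of the Lie algebra of $Z_g$, and $W$ the Weyl group of $(\mathfrak g_{\mathbb C},\ft_{\mathbb C})$. Let $\Delta$ be the Weyl discriminant. For $v\in\ft$ such that $g\exp v$ is strongly regular, put
\[
\Phi_f(v)=|\Delta(g\exp v)|^{1/2}\,\tau_{g\exp v}(f),\qquad f\in\cC(G).
\]

(A) Arthur's theorem \cite[Theorem 4.1]{Arthur}, also recalled in the introduction of \cite{Hoff}, gives
\[
\Phi_f(v)=\sum_{L}\int_{T_{\rm disc}(L)}\Phi_L(v,\tau)\,f_L(\tau)\,d\tau
\]
with \emph{smooth} functions $\Phi_L$. Here $L$ runs over finitely many Levi subgroups, and $T_{\rm disc}(L)$ is a countable union of orbits of $i\fa_L^*$, with an invariant measure. Each $\tau$ is a finite linear combination of irreducible tempered characters of $L$, and $f_L(\tau)$ is the value at $f$ of the induced virtual character. Only finitely many orbits meet a bounded set of infinitesimal characters.

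Expand one $\tau$ from each orbit into irreducible characters. This gives a family $(Q_j,\sigma_j)$, independent of $g$ and with property (1), and smooth functions $\Phi_j$ such that
\begin{equation}\label{eq:arthur}
\Phi_f(v)=\sum_j\int_{\fa_j^*}\Phi_j(v,\nu)\,\Theta_{\pi_{j,\nu}}(f)\,d\nu .
\end{equation}

(B) We use two theorems of Harish-Chandra \cite{HC,Var}. First, for each $a\in S(\ft_{\mathbb C})^W$ there is $z_a\in\cZ$ with $\partial(a)\Phi_f=\Phi_{z_af}$. Second, choose $v_0\in\ft$ and $\epsilon>0$ so that $g\exp(sv_0)$ is strongly regular for $0<s\le\epsilon$. The limit formula says that
\[
\tau_g(f)=\lim_{s\downarrow0}\,(\partial(\varpi)\Phi_f)(sv_0)\qquad\text{for all }f\in\cC(G),
\]
where $\varpi\in S(\ft_{\mathbb C})$ is a constant multiple of the product of the positive coroots of $Z_g$.

\emph{Passage to the limit.} Put $y(s,f)=(\partial(\varpi)\Phi_f)(sv_0)$. The element $v_0\in S(\ft_{\mathbb C})$ is a root of
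\[
\prod_{w\in W}(x-wv_0)=x^m+a_1x^{m-1}+\dots+a_m,
\]
whose coefficients are $W$-invariant. Hence
\[
\partial_s^my(s,f)+\sum_{i=1}^m\partial_s^{m-i}y(s,z_{a_i}f)=0 .
\]
So the vector $\mathbf y=(y,\partial_sy,\dots,\partial_s^{m-1}y)$ satisfies $\partial_s\mathbf y_k(s,f)=\sum_l\mathbf y_l(s,M_{kl}f)$, where $M$ is a companion matrix with entries in $\cZ$. Let $M_j(\nu)$ be the image of $M$ under the infinitesimal character of $\pi_{j,\nu}$. It is polynomial in $\nu$.

Suppose that $\Theta_\bullet(f)\in\cB$. Then \eqref{eq:arthur}, for $f$ and for every $zf$ with $z\in\cZ$, is an integral over one fixed compact set. We may thus differentiate under the integral sign. This gives smooth vector valued functions $\mathbf y^j(s,\nu)$, independent of $f$, such that for all $k\ge0$
\[
\partial_s^k\mathbf y(s,f)=\sum_j\int M_j(\nu)^k\,\mathbf y^j(s,\nu)\,\Theta_{\pi_{j,\nu}}(f)\,d\nu .
\]
On every interval $[s_0,\epsilon]$ with $s_0>0$, the right hand side is $O(R^k)$ for some $R$. So $\mathbf y(\cdot,f)$ is the sum of its Taylor series at $\epsilon$:
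\[
\mathbf y(s,f)=\sum_j\int e^{(s-\epsilon)M_j(\nu)}\,\mathbf y^j(\epsilon,\nu)\,\Theta_{\pi_{j,\nu}}(f)\,d\nu,\qquad0<s\le\epsilon .
\]
Let $s\downarrow0$ and use the limit formula. We obtain (2), with $\varrho_{g,j}(\nu)$ the first component of $e^{-\epsilon M_j(\nu)}\mathbf y^j(\epsilon,\nu)$.\qed

\subsection{Proof of Proposition \ref{prop:calc}}
We use wave operators, as in \cite{CGT}, together with polynomial weights. For $y\in X$ let $w_y=1+|\,\cdot\,,y|$, and put $\|T\|_N=\sup_y\|w_y^NTw_y^{-N}\|$.

\smallskip\noindent
\textbf{Claim.} \emph{A $G$-invariant operator $T$ is in $\cC_G(X)$ if and only if all the numbers $\|D^kTD^l\|_N$ are finite. These seminorms define the topology of $\cC_G(X)$.}

\smallskip
If $T\in\cC_G(X)$, they are finite by (H1), since $w_y(x)\le w_y(x')(1+|x,x'|)$. Conversely, suppose that they are finite. Local elliptic estimates for $D$, which are uniform by cocompactness, show that $T$ has a smooth kernel with
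\[
\sup_y\int_X|\nabla_x^i\nabla_y^j\kappa(x,y)|^2\,w_y(x)^{2N}\,dx<\infty\qquad\text{for all }i,j,N .
\]
Consider $h\mapsto h^{-1}\kappa(hs,s')$ for $s,s'\in S$. Its right derivatives and its derivatives in $s$ are controlled by derivatives of $\kappa$ in $x$. By $G$-invariance, its left derivatives and its derivatives in $s'$ are controlled by derivatives of $\kappa$ in $y$. The Sobolev embedding on $S$ and the $L^2$-description of $\cC(G)$ in (H1) show that $T$ belongs to \eqref{eq:slice}. All these estimates involve finitely many seminorms, which proves the Claim.

\smallskip
The function $w_y$ is uniformly Lipschitz, and $C$ has a bounded kernel of finite propagation. So $[w_y^N,A]w_y^{1-N}$ is bounded, uniformly in $y$. We use Duhamel's formula
\[
[w_y^N,e^{isA}]=i\int_0^se^{i(s-r)A}[w_y^N,A]e^{irA}\,dr,
\]
first with the bounded weights $\min(w_y,n)$ and then with $n\to\infty$. Induction on $N$ gives
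\begin{equation}\label{eq:wave}
\|e^{isA}\|_N=O\big((1+|s|)^N\big).
\end{equation}

(1) By \eqref{eq:wave}, $\|F(A)\|_N$ is at most a constant times $\int(1+|s|)^N|\widehat F(s)|\,ds$. We have $D^k=A^k+C_k$ with $C_k\in\cL^c_G(X)$. Expanding $D^kF(A)D^l$ and applying this bound to the functions $\lambda^iF(\lambda)$, we conclude by the Claim.

(2) In the same way, for $T\in\cC_G(X)$ the curves $s\mapsto e^{isA}T$ and $s\mapsto Te^{isD}$ are smooth in $\cC_G(X)$. Their seminorms are bounded by a polynomial in $s$ times a seminorm of $T$. Now (2) follows from
\begin{equation}\label{eq:duh}
F(A)-F(D)=\frac1{2\pi}\int_\R\widehat{F'}(s)\int_0^1e^{irsA}\,C\,e^{i(1-r)sD}\,dr\,ds .
\end{equation}

(3) Let $\mathcal D\subset\cH_\pi(X)$ be the span of the ranges of the operators $T_\pi$, $T\in\cC_G(X)$. It is dense and consists of smooth sections. Set
\[
U(s)\,T_\pi\zeta=(e^{isA}T)_\pi\zeta .
\]
Since $(e^{isA}T')^*(e^{isA}T)=T'^*T$, this is well defined and extends to a unitary group. It preserves $\mathcal D$ and is differentiable there, with derivative $iA_\pi$ at $s=0$. By Nelson's criterion, $A_\pi$ is essentially self-adjoint on $\mathcal D$ and $U(s)=e^{isA_\pi}$.

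Local elliptic estimates hold for sections with values in a Hilbert space. They show that the domain of $A_\pi$ consists of sections locally in $H^1$. Since $A_\pi$ is symmetric on all invariant sections of this kind, the domain contains all of them.

Integrating $(e^{isA}T)_\pi=e^{isA_\pi}T_\pi$ against $\widehat F$ gives $F(A)_\pi T_\pi=F(A_\pi)T_\pi$. Hence $F(A)_\pi=F(A_\pi)$. Finally, applying $\pi$ to \eqref{eq:duh} gives the same formula for $A_\pi$ and $D_\pi$, which is the last assertion.\qed

\end{document}
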